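\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\wt}{\mathsf{wt}}
\newcommand{\vt}{\mathsf{VT}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}\newcommand{\bmm}{\bm{m}}\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}\newcommand{\bg}{\bm{g}}\newcommand{\bff}{\bm{f}}

\title{Codes Correcting One $k$-Substring Edit with Redundancy $\log n+2k\log q+O(\log(kq\log n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

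\begin{document}
\maketitle

\begin{abstract}
A $k$-substring edit overwrites at most $k$ consecutive symbols with at most $k$ new symbols. For fixed $q$ and $k$, Ye and Ge constructed $q$-ary codes of length $n$ that correct one such edit with $\log n+8\log\log n+o(\log\log n)$ redundant bits. Their bound hides a term of at least $16k\log q$. In this paper, we construct codes with redundancy $\log n+2k\log q+6\log\log n+O(\log(kq))$ for all $n$, $k$ and $q$, where the implicit constant is absolute. Whenever $kq=n^{o(1)}$, this is $(1-o(1))\log n$ bits below the Gilbert--Varshamov bound. The coefficient $2$ of $k\log q$ cannot be lowered in a bound that holds for all $k$. For fixed $q$, the redundancy is within a factor $3/2+o(1)$ of the optimum for every $k\le n/2$, and within a factor $1+o(1)$ if $k=o(\log n)$ or $k=\omega(\log n)$. A variant with a larger coefficient of $\log\log n$ can be decoded in time polynomial in $n$, $k$ and $q$.
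\end{abstract}

\section{Introduction}
A $k$-substring edit turns a sequence $\bu\bs\bv$ into $\bu\bt\bv$, where $\bs$ and $\bt$ have length at most $k$. The receiver is told neither the position of the edit nor the two lengths. Bursts of deletions, insertions and substitutions are special cases, and so are localized deletions. Let $\rho(n,q,k)$ be the least redundancy, in bits, of a $q$-ary code of length $n$ that corrects one $k$-substring edit. For $n\ge2k$, it is known that
\begin{equation}\label{eq_known}
\max\{\log n+k\log q-2,\ 2k\log q\}\le\rho(n,q,k)\le 2\log n+2k\log q+O(\log(2k)).
\end{equation}
Both inequalities follow from \cite[Theorem II.1]{YeGe}. The upper bound is the Gilbert--Varshamov bound of Tang \emph{et al.} \cite{Tang}, who introduced the model.

For fixed $k$, Li \emph{et al.} \cite{Li} constructed binary codes with redundancy $\log n+O_k(\log\log n)$. Ye and Ge \cite[Theorem V.1]{YeGe} then obtained $\log n+8\log\log n+8\log\log\log n+O_{q,k}(1)$ over every fixed alphabet. Their bound contains eight times the logarithm of a window length that exceeds $q^{2k}$, so its last term is at least $16k\log q$. It is therefore no better than \eqref{eq_known} once $k\log q$ is comparable to $\log n$. We show that the coefficient $1$ of $\log n$ and the coefficient $2$ of $k\log q$ can be attained together.

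\subsection{Related Results}
\subsubsection{\textbf{Long Substring Edits}}
For $k=\omega(\log n)$, Li, Gabrys and Farnoud \cite{LGF} combined an erasure code with a graph coloring. For one binary edit, their efficient codes have redundancy $4\log n+4k+O(\log k)$.

\subsubsection{\textbf{Restricted Edits}}
For fixed $q$ and $k$, redundancy $\log n+O_{q,k}(1)$ suffices for the edits that change the length \cite[Theorem VI.1]{YeGe}. It also suffices for a burst of exactly $k$ deletions, insertions or substitutions \cite{YSG}. Edits that preserve the length are classical burst errors. For these, Campopiano's existence bound for linear codes \cite{Campopiano} has the main terms $\log n+2k\log q$. Our bound has the same main terms and covers all substring edits.

\subsubsection{\textbf{Several Substring Edits}}
For fixed $q$, $k$ and $t\ge2$, En Gad \cite{EnGad} proved that $t$ substring edits can be corrected with $(2t-1)\log n+O(\log\log n)$ redundant bits.

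\subsection{Our Contributions and Main Ideas}
We prove the following results for all $n,q\ge2$ and $k\ge1$.
\begin{itemize}
\item It holds that
\[
\rho(n,q,k)\le\log n+2k\log q+6\log\log n+O(\log(kq)),
\]
with an absolute implicit constant (Theorem~\ref{thm_main}). For fixed $q$ and $k=\omega(\log\log n)$, this is $\log n+(2+o(1))k\log q$. For fixed $q$ and $k$, it also improves the bound of \cite[Theorem V.1]{YeGe}.
\item With $14$ in place of $6$, the codes can be decoded in time polynomial in $n$, $k$ and $q$ (Theorem~\ref{thm_decoding}).
\end{itemize}
These results do not determine $\rho(n,q,k)$ completely. A gap of about $\min\{\log n,k\log q\}$ bits to the lower bound remains.

We next describe the construction. We cut a sequence at \emph{anchors}, which are defined by its content, and then into blocks of length $k$ or $k+1$. Each block receives an integer value of size about $q^k$. We store the sum of these values and one Varshamov--Tenengolts (VT) sum. They cost about $k\log q$ and $\log n+k\log q$ bits, so no other part of the syndrome may cost a further multiple of $k\log q$. Two ideas make this possible.

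First, the anchors are occurrences of the pattern $0^h1^h$ in a binary sequence derived from the codeword. Their average spacing is polynomial in $kq$, whereas the pattern $0^k1^k$ used in \cite{Lenz,Li,YeGe} has average spacing $q^{2k}$.

Second, the symbol at offset $\nu$ of a block has weight $(q\nu+1)q^\nu$. These weights grow slightly faster than $q^\nu$. This limits cancellation and lets the VT sum locate an edit that preserves the length. They also have the divisibility properties of $q^\nu$. Consequently, the low-order digits of the same two sums determine \emph{two} erased windows of length $k$, up to polynomially many possibilities. A small coloring removes the remaining ambiguity.

Several tools come from earlier work. Pattern-density constraints are due to Lenz and Polyanskii \cite{Lenz}. The observation that moving a pattern $0^h1^h$ changes the number of occurrences of $1^h$ is due to Li \emph{et al.} \cite{Li}; see also \cite[Lemma IV.4]{YeGe}. Our estimate of the VT sum of sparse anchors follows the idea of \cite[Proposition VI.1]{YeGe}, and we use two shifted partitions as in \cite[Section V-B]{YeGe}. Applying an erasure check before a coloring appears in \cite{LGF}. The explicit coloring in Theorem~\ref{thm_decoding} is the syndrome compression of Sima, Gabrys and Bruck \cite{SGB}.

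\subsection{Organization}
Section~\ref{sec_pre} fixes the notation. Section~\ref{sec_partition} defines anchors and blocks. Section~\ref{sec_loc} constructs a syndrome that separates distant edits. Section~\ref{sec_code} treats nearby edits and proves the main results. Section~\ref{sec_conclusion} lists what remains open.

\section{Preliminaries}\label{sec_pre}
Let $\Sigma_q=\{0,1,\ldots,q-1\}$. All intervals consist of integers, and $[n]=[1,n]$. The restriction of a sequence $\bz$ to an interval $I$ is $\bz_I$. For an integer sequence $\bff$, put
\[
\wt(\bff)=\sum_i f_i,\qquad \vt(\bff)=\sum_i i f_i.
\]
Logarithms are to base $2$ unless a base is shown. From now on, all implicit constants are absolute.

\begin{definition}
Let $\mathcal E_k(\bx)$ be the set of all $\bu\bt\bv$ such that $\bx=\bu\bs\bv$ and $|\bs|,|\bt|\le k$. Two sequences $\bx,\bx'$ of the same length are \emph{confusable} if $\mathcal E_k(\bx)\cap\mathcal E_k(\bx')\ne\varnothing$. A nonempty set $\mathcal C\subseteq\Sigma_q^n$ is a \emph{$k$-substring edit correcting code} if no two distinct members are confusable. Its redundancy is $\log(q^n/|\mathcal C|)$.
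\end{definition}

\begin{lemma}\label{lem_form}
Two sequences $\bx,\bx'$ of the same length are confusable if and only if
\begin{equation}\label{eq_form}
\bx=\bu\,\bs\,\bmm\,\bt'\,\bv,\qquad \bx'=\bu\,\bt\,\bmm\,\bs'\,\bv
\end{equation}
for some sequences with $|\bs|,|\bt|,|\bs'|,|\bt'|\le k$.
\end{lemma}
\begin{IEEEproof}
If \eqref{eq_form} holds, then $\bu\bt\bmm\bt'\bv$ is a common received sequence. Conversely, let $\by$ be a common received sequence. Each of $\bx$ and $\bx'$ is obtained by replacing a substring of $\by$. If one of these substrings precedes the other, we get \eqref{eq_form}, since this form is symmetric in $\bx$ and $\bx'$. Otherwise, their union is a substring of $\by$, and it is replaced by at most $2k$ symbols in each of $\bx$ and $\bx'$. Then $\bx$ and $\bx'$ agree outside at most $2k$ consecutive coordinates, and \eqref{eq_form} holds with $\bmm$ empty.
\end{IEEEproof}

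Whenever \eqref{eq_form} is used, we write $d=|\bs|-|\bt|=|\bs'|-|\bt'|$. The construction has the following parameters:
\begin{equation}\label{eq_parameters}
\begin{gathered}
r=16k^2,\quad h=2r,\quad a=\lceil\log_q(6r)\rceil,\quad \Lambda=12hq^{4a+1},\quad K=12h\Lambda,\quad R=q(qk+1),\\
L=\Lambda^2\lceil\log n\rceil,\quad F=Rq^k,\quad N=150LF,\quad M=\Lambda^2Nn.
\end{gathered}
\end{equation}
Since $6r\le q^a<6rq$, every parameter in the first line is at most $(kq)^{O(1)}$. Since $2^{r/2}\ge6r$ and $\Lambda\ge1944h^5$, we also have
\begin{equation}\label{eq_inequalities}
a\le r/2,\qquad 4h+172h^2(K+1)<\Lambda^2\le L.
\end{equation}
Moreover, $kR<L$, and $q^{k+1}$ divides $N$. We assume $n\ge2h$ until the proof of Theorem~\ref{thm_main}, where shorter lengths are treated.

\section{The Partition Rule and Two Integer Sequences}\label{sec_partition}
\subsection{Anchors}
For a sequence $\bz$ over $\Sigma_q$ and $1\le i\le|\bz|-r+1$, let $b_i(\bz)=1$ if $\bz_{[i,i+r-1]}$ contains $0^a$, and let $b_i(\bz)=0$ otherwise.

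\begin{definition}
A coordinate $i$ is an \emph{anchor} of $\bz$ if $\bb(\bz)_{[i-h,i+h-1]}$ is defined and equals $0^h1^h$. It is \emph{full} if $\bb(\bz)_{[i,i+h-1]}$ is defined and equals $1^h$. For $i\in[|\bz|]$, put
\[
e_i(\bz)=K\cdot\mathbf 1[i\text{ is an anchor}]+\mathbf 1[i\text{ is full}].
\]
A sequence in $\Sigma_q^n$ is \emph{dense} if every interval of $L$ coordinates in $[n]$ contains at least $L/\Lambda$ anchors.
\end{definition}

Distinct anchors are at least $2h$ apart, because two occurrences of $0^h1^h$ cannot overlap.

\begin{lemma}\label{lem_dense}
At least half of the sequences in $\Sigma_q^n$ are dense.
\end{lemma}
\begin{IEEEproof}
Choose $\bx$ uniformly. Consider an interval of $3h$ coordinates, and let $i$ be its $(h+1)$-st coordinate. Consider the following events:
\begin{itemize}
\item for each $j\in[0,3]$, a copy of $0^a$ ends at coordinate $i+r-1+jr/2$;
\item $x_{i+r-1-a}=1$;
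\item $\bx_{[i-h,i+r-2-a]}$ does not contain $0^a$.
\end{itemize}
Since $a\le r/2$, the first event gives $\bb(\bx)_{[i,i+h-1]}=1^h$. The other two give $\bb(\bx)_{[i-h,i-1]}=0^h$. The three events depend on disjoint coordinates of the interval, and the last has probability at least $1-3rq^{-a}\ge1/2$. Thus they hold together, and make $i$ an anchor, with probability at least $q^{-4a-1}/2$.

An interval of $L$ coordinates provides $L/(3h)$ independent trials of this kind. The expected number of successes is at least $2L/\Lambda$. By the Chernoff bound, there are fewer than $L/\Lambda$ successes with probability at most $\exp(-L/(4\Lambda))\le1/(2n)$. A union bound over the intervals completes the proof.
\end{IEEEproof}

The next lemma applies the argument of \cite[Lemma IV.4]{YeGe} to the derived sequence. We include the proof.

\begin{lemma}\label{lem_rigid}
Suppose that $\bz$ and $\bz'$ have the same length and agree outside at most $k$ consecutive coordinates. If $\wt(\be(\bz))=\wt(\be(\bz'))$, then they have the same anchors.
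\end{lemma}
\begin{IEEEproof}
Write $\bb=\bb(\bz)$ and $\bb'=\bb(\bz')$. We may assume $\bb\ne\bb'$. Let $\lambda$ and $\mu$ be the first and last coordinates at which they differ. Then $\mu-\lambda<k+r\le h$. The numbers of full coordinates therefore differ by less than $2h<K$. The hypothesis now implies that $\bz$ and $\bz'$ have equally many anchors and equally many full coordinates.

Suppose that the anchor sets differ. Then some $i$ is an anchor of $\bz$ only, and some $i'$ is an anchor of $\bz'$ only. By symmetry, assume $i<i'$. Each of the two patterns contains a coordinate at which $\bb$ and $\bb'$ differ, so $\lambda<i+h$ and $\mu\ge i'-h$. We claim that $\lambda\ge i$ and $\mu<i'$.
\begin{itemize}
\item If $i'-i\ge2h$, the claim follows from $\mu-\lambda<h$.
\item If $h\le i'-i<2h$, then $\bb$ and $\bb'$ differ throughout $[i'-h,i+h-1]$. The claim again follows from $\mu-\lambda<h$.
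\item If $i'-i<h$, they differ throughout $[i,i'-1]$, so $[\lambda,\mu]\subseteq[i'-h,i+h-1]$. They agree on $[i'-h,i-1]$ and on $[i',i+h-1]$. Hence $\lambda=i$ and $\mu=i'-1$.
\end{itemize}
It follows that $b_\lambda=1$ and $b'_\lambda=b'_\mu=0$. An interval of length $h$ that meets $[\lambda,\mu]$ contains $\lambda$ or $\mu$. Thus every occurrence of $1^h$ in $\bb'$ avoids $[\lambda,\mu]$ and also occurs in $\bb$. The occurrence starting at $i$ in $\bb$ is absent from $\bb'$. So $\bz$ has more full coordinates than $\bz'$, a contradiction.
\end{IEEEproof}

\subsection{Blocks and Their Values}
Let $|\bz|\ge h$. Cut $\bz$ immediately before each anchor, and call the resulting pieces \emph{segments}. Each segment has length at least $h\ge k^2$. If its length is $\alpha k+\beta$ with $0\le\beta<k$, cut it into $\beta$ \emph{blocks} of length $k+1$ followed by $\alpha-\beta$ blocks of length $k$. The block boundaries depend only on $|\bz|$ and the anchor set.

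For a coordinate $i$, let $p(i)$ be the first coordinate of its block, and call $\nu(i)=i-p(i)\in[0,k]$ its \emph{offset}. Any $k$ consecutive coordinates have distinct offsets and meet at most two blocks. Define
\[
c_\nu=(q\nu+1)q^\nu,\qquad g_j(\bz)=\sum_{i:\,p(i)=j}c_{\nu(i)}z_i\quad(j\in[|\bz|]).
\]
Thus the value of each block is placed at its first coordinate, and
\begin{equation}\label{eq_gsums}
\wt(\bg(\bz))=\sum_i c_{\nu(i)}z_i,\qquad \vt(\bg(\bz))=\sum_i p(i)c_{\nu(i)}z_i.
\end{equation}

\begin{lemma}\label{lem_weights}
Let $\epsilon_0,\ldots,\epsilon_k$ be integers, not all zero, with $|\epsilon_\nu|<q$. Put $\sigma=\sum_\nu c_\nu\epsilon_\nu$.
\begin{enumerate}
\item[(i)] It holds that $\sum_\nu c_\nu|\epsilon_\nu|\le\min\{R|\sigma|,F\}$. In particular, $\sigma\ne0$.
\item[(ii)] If $\nu$ is the least index with $\epsilon_\nu\ne0$, then $q^{\nu+1}$ does not divide $\sigma$.
\end{enumerate}
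\end{lemma}
\begin{IEEEproof}
Let $\mu$ be the largest index with $\epsilon_\mu\ne0$. If $\mu\ge1$, then
\[
\sum_{\nu<\mu}c_\nu|\epsilon_\nu|\le(q(\mu-1)+1)(q^\mu-1)\le c_\mu-q^\mu.
\]
The bound $c_\mu-q^\mu$ on the sum also holds for $\mu=0$. Hence $|\sigma|\ge q^\mu$ and $\sum_\nu c_\nu|\epsilon_\nu|\le qc_\mu\le Rq^\mu$. This proves (i). For (ii), note that $\sigma\equiv\epsilon_\nu q^\nu\pmod{q^{\nu+1}}$.
\end{IEEEproof}

By (i), all entries of $\bg(\bz)$ lie in $[0,F]$. The next lemma describes the two uses of the sums in \eqref{eq_gsums}.

\begin{lemma}\label{lem_windows}
Fix a length $\ell\ge h$, an anchor set, and two intervals $I_1,I_2\subseteq[\ell]$ of size at most $k$, with $I_1$ preceding $I_2$. Fix the symbols outside $I_1\cup I_2$, and let $\mathcal Z$ be the set of sequences with these data. Put $T=\max I_2-\min I_1$ if both intervals are nonempty.
\begin{enumerate}
\item[(i)] If one interval is empty, then $\bz\in\mathcal Z$ is determined by $\wt(\bg(\bz))\bmod q^{k+1}$.
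\item[(ii)] If both are nonempty, at most $T^9$ members of $\mathcal Z$ have prescribed values of $\wt(\bg(\bz))$ and $\vt(\bg(\bz))$ modulo $q^{k+1}$.
\item[(iii)] If $T>3kR$, then $\bz\in\mathcal Z$ is determined by the integers $\wt(\bg(\bz))$ and $\vt(\bg(\bz))$.
\end{enumerate}
In (i) and (ii), the sequences can be listed in time polynomial in $\ell$ and $q$.
\end{lemma}
\begin{IEEEproof}
All members of $\mathcal Z$ have the same block boundaries. Part (i) follows from Lemma~\ref{lem_weights}(ii). The unknown symbols can be read one at a time, in increasing order of offset.

For (ii), the intersection of $I_1$ or $I_2$ with a block occupies an interval of offsets. There are at most four such intervals. Their endpoints divide $[0,k]$ into at most nine intervals, which we call zones. For each zone and each $j\in\{1,2\}$, either $I_j$ has no coordinate with an offset in the zone, or it has one coordinate for each such offset and these lie in a single block. In the latter case, let $p_j$ be the first coordinate of that block.

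We treat the zones in increasing order. Let the current zone be $[\alpha,\beta-1]$, and suppose that the symbols of smaller offset have been chosen. Put
\[
X_j=q^{-\alpha}\sum_{i\in I_j:\ \alpha\le\nu(i)<\beta}c_{\nu(i)}z_i .
\]
By Lemma~\ref{lem_weights}(ii), $X_j\bmod q^{\beta-\alpha}$ determines the symbols in this sum. Symbols of offset at least $\beta$ contribute multiples of $q^\beta$ to \eqref{eq_gsums}. Hence $X_1+X_2$ is known modulo $q^{\beta-\alpha}$. If at most one interval meets the zone, this determines its symbols. If both meet it, then $p_1X_1+p_2X_2$ is also known, and so is $(p_2-p_1)X_2$ modulo $q^{\beta-\alpha}$. Here $p_2-p_1$ is the distance between two coordinates of equal offset in $I_1$ and $I_2$, so $0<p_2-p_1\le T$. This linear congruence has at most $T$ solutions $X_2$, and each determines $X_1$. Thus each zone gives at most $T$ choices. This proves (ii). Listing the choices and testing the resulting sequences takes polynomial time.

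For (iii), suppose that distinct $\bz,\bz'\in\mathcal Z$ have the same two sums. Put $\omega_i=c_{\nu(i)}(z_i-z'_i)$. Then $\sum_{i\in I_2}\omega_i=-\sum_{i\in I_1}\omega_i$. Denote this number by $\sigma$. Lemma~\ref{lem_weights}(i) gives $\sigma\ne0$ and $\sum_{i\in I_j}|\omega_i|\le R|\sigma|$ for $j=1,2$. Since $|p(i)-\min I_j|\le k$ for $i\in I_j$, we obtain
\[
\Bigl|\sum_i p(i)\omega_i\Bigr|\ge(\min I_2-\min I_1-2kR)|\sigma|\ge(T-k-2kR)|\sigma|>0.
\]
This contradicts the equality of the VT sums.
\end{IEEEproof}

\section{The Localization Syndrome}\label{sec_loc}
Extend every sequence in both directions by a blank symbol. We say that a map $\bz\mapsto\bff(\bz)$ has \emph{radius $w$} on a family of sequences if, on that family, $f_i(\bz)$ is one fixed function of the window $\bz_{[i-w,i+w]}$.

The anchor indicator, the indicator of full coordinates, and $\be$ have radius $2h$ on all sequences. The map $\bg$ has radius $2L$ on dense sequences. Indeed, the segments of a dense sequence have length at most $L$, so the window of radius $L+2h$ around a coordinate reveals the whole segment containing it.

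\begin{lemma}\label{lem_prefix}
Let $\bx,\bx'\in\Sigma_q^n$ be as in \eqref{eq_form}. Suppose that $\bff$ has entries in $[0,A]$ and radius $w\ge k$ on $\{\bx,\bx'\}$. Put $D_j=\sum_{i\le j}(f_i(\bx)-f_i(\bx'))$.
\begin{enumerate}
\item[(i)] For every $j\in[n]$, it holds that $|D_j|\le7wA$.
\item[(ii)] If $D_n=0$, then $\vt(\bff(\bx'))-\vt(\bff(\bx))=\sum_{j=1}^nD_j$. Moreover, $D_j=0$ unless $|\bu|-w<j<n-|\bv|+w$, and at most $|\bmm|+4w$ indices lie in this range.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Call a coordinate \emph{stable} if its window lies within $\bmm$, within $\bu$ and the blanks before it, or within $\bv$ and the blanks after it. Each sequence has at most $2(2w+k)\le6w$ other coordinates. The stable coordinates of $\bx$ and $\bx'$ correspond bijectively. Corresponding coordinates carry equal entries and differ by $0$ or $d$. After cancelling corresponding entries in $D_j$, at most $6w+k\le7w$ entries of each sequence remain. This proves (i).

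The identity in (ii) follows from $\sum_{j=1}^n\sum_{i\le j}f_i=(n+1)\wt(\bff)-\vt(\bff)$. The last assertion holds because $f_i(\bx)=f_i(\bx')$ for $i\le|\bu|-w$ and for $i>n-|\bv|+w$.
\end{IEEEproof}

For $\bx\in\Sigma_q^n$, define
\begin{equation}\label{eq_loc}
\begin{aligned}
\Loc(\bx)=\bigl(&\wt(\be(\bx))\bmod\Lambda^2,\ \ \vt(\be(\bx))\bmod\Lambda^2,\\
&\wt(\bg(\bx))\bmod N,\ \ \vt(N\be(\bx)+\bg(\bx))\bmod M\bigr).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop_loc}
Let $\bx,\bx'\in\Sigma_q^n$ be distinct dense sequences of the form \eqref{eq_form}, and suppose that $\Loc(\bx)=\Loc(\bx')$. Then $|\bmm|<2L$, and
\begin{equation}\label{eq_gequal}
\wt(\bg(\bx))=\wt(\bg(\bx')),\qquad \vt(\bg(\bx))\equiv\vt(\bg(\bx'))\pmod N.
\end{equation}
\end{proposition}
\begin{IEEEproof}
We apply Lemma~\ref{lem_prefix} to $\be$ with $(w,A)=(2h,K+1)$ and to $\bg$ with $(w,A)=(2L,F)$. The two weight differences have absolute value at most $14h(K+1)<\Lambda^2$ and $14LF<N$, respectively. By \eqref{eq_loc}, both are zero. Put
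\[
\Delta_e=\vt(\be(\bx'))-\vt(\be(\bx)),\qquad \Delta_g=\vt(\bg(\bx'))-\vt(\bg(\bx)).
\]
The same lemma gives $|N\Delta_e+\Delta_g|\le n\bigl(14h(K+1)N+14LF\bigr)<M$. Therefore,
\begin{equation}\label{eq_balance}
N\Delta_e+\Delta_g=0.
\end{equation}
This proves \eqref{eq_gequal}.

Assume from now on that $|\bmm|\ge2L$. Lemma~\ref{lem_prefix} gives
\begin{equation}\label{eq_gsmall}
|\Delta_g|\le14LF(|\bmm|+8L)\le70LF|\bmm|.
\end{equation}

We next estimate $\Delta_e$. Let $\by=\bu\bt\bmm\bt'\bv$ and $\delta=\wt(\be(\bx))-\wt(\be(\by))$. Write $\delta=K\delta_1+\delta_2$, where $\delta_1$ and $\delta_2$ are the differences in the numbers of anchors and of full coordinates. Since both indicators have radius $2h$, we have $|\delta_2|\le4h+k\le5h$. Put
\[
J=[\,|\bu\bs|+2h+1,\ |\bu\bs\bmm|-2h\,],\qquad S=\sum_{j\in J}e_j(\bx'),\qquad P_j(\bz)=\sum_{i\le j}e_i(\bz).
\]
Then $|J|=|\bmm|-4h\ge L$.

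For $j\in J$, the first $j-d$ entries of $\be(\by)$ agree with those of $\be(\bx')$. The remaining entries of $\be(\by)$ agree with the entries of $\be(\bx)$ after coordinate $j$. Hence $P_j(\bx)-P_{j-d}(\bx')=\delta$, that is,
\[
P_j(\bx)-P_j(\bx')=\delta-\bigl(P_j(\bx')-P_{j-d}(\bx')\bigr).
\]
Summing the last parenthesis over $j\in J$ gives, with the sign of $d$, a total of $|d|$ sums of $\be(\bx')$ over translates of $J$ by at most $k$. Each of them differs from $S$ by at most $k(K+1)$. By Lemma~\ref{lem_prefix}, at most $12h$ indices outside $J$ contribute to $\Delta_e$, each by at most $14h(K+1)$ in absolute value. Consequently,
\begin{equation}\label{eq_slope}
\bigl|\Delta_e-(\delta|J|-dS)\bigr|\le172h^2(K+1).
\end{equation}

Since $\bx'$ is dense and its anchors are at least $2h$ apart, the number of its anchors in $J$ lies between $|J|/(2\Lambda)$ and $|J|/h$. Using $K=12h\Lambda$ and $h=32k^2$, we get
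\begin{equation}\label{eq_S}
S\ge6h|J|,\qquad |d|S\le k(K/h+1)|J|\le K|J|/16.
\end{equation}
We distinguish two cases.

\emph{Case 1: $(d,\delta)\ne(0,0)$.} We claim that $\bigl|\delta|J|-dS\bigr|\ge|J|$. If $d=0$, this is clear. If $\delta_1\ne0$, then \eqref{eq_S} gives the lower bound $(K-5h-K/16)|J|$. If $d\ne0$ and $\delta_1=0$, it gives the lower bound $(6h-5h)|J|$. This proves the claim. By \eqref{eq_slope} and \eqref{eq_inequalities}, we now have $|\Delta_e|\ge|\bmm|-L\ge|\bmm|/2$. Thus $N|\Delta_e|\ge75LF|\bmm|$, which contradicts \eqref{eq_balance} and \eqref{eq_gsmall}.

\emph{Case 2: $d=\delta=0$.} Here \eqref{eq_slope} gives $|\Delta_e|<\Lambda^2$. The second entry of $\Loc$ forces $\Delta_e=0$, and \eqref{eq_balance} gives $\Delta_g=0$. The sequences $\be(\bx)$, $\be(\by)$ and $\be(\bx')$ have the same weight. Applying Lemma~\ref{lem_rigid} twice shows that $\bx$ and $\bx'$ have the same anchors. They agree outside two intervals of size at most $k$, which are separated by $|\bmm|\ge2L$ coordinates. Since $kR\le2k^2q^2<\Lambda$, we have $2L>3kR$. Part (i) or (iii) of Lemma~\ref{lem_windows} then gives $\bx=\bx'$, a contradiction.
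\end{IEEEproof}

\section{Completing the Code Construction}\label{sec_code}
By Proposition~\ref{prop_loc}, it remains to separate sequences that differ only within $3L$ consecutive coordinates and satisfy \eqref{eq_gequal}. We show that this costs only $O(\log L)$ bits.

\subsection{The Local Coloring}
For $h\le\ell\le14L$, let $\mathcal G_\ell$ be the graph on $\Sigma_q^\ell$ in which two distinct sequences are adjacent if they are confusable and satisfy \eqref{eq_gequal}. Put
\[
\Gamma=(14L+1)^2(k+1)^3(5h+1)^6(3kR)^9.
\]

\begin{lemma}\label{lem_degree}
The graph $\mathcal G_\ell$ has maximum degree at most $\Gamma$. The neighbors of a vertex can be listed in time $L^{O(1)}$.
\end{lemma}
\begin{IEEEproof}
Fix a vertex $\bz$, and write it and a neighbor $\bz'$ in the form \eqref{eq_form}. There are at most $(\ell+1)^2(k+1)^3$ choices of $|\bu|,|\bmm|,|\bs|,|\bt|,|\bt'|$. They determine $\bz'$ outside two intervals $I_1,I_2$ of size at most $k$. The anchors of $\bz'$ are then known except within distance $2h$ of these intervals. Each of the two uncertain regions has at most $5h$ coordinates and at most three anchors. Hence there are at most $(5h+1)^6$ choices of the anchor set.

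Fix these choices, and consider two neighbors consistent with them. By \eqref{eq_gsums} and Lemma~\ref{lem_weights}(i), their values of $\vt(\bg(\cdot))$ differ by at most $2F\ell<N$. These values are congruent modulo $N$, so they are equal. The values of $\wt(\bg(\cdot))$ are equal as well. By Lemma~\ref{lem_windows}, there are at most $(3kR)^9$ such neighbors. This proves the degree bound.

To list the neighbors, run through the same choices and apply Lemma~\ref{lem_windows}(i) or (ii). The required residues are known because $q^{k+1}$ divides $N$. Then test each candidate for adjacency to $\bz$.
\end{IEEEproof}

The next lemma shows that \eqref{eq_gequal} passes to substrings.

\begin{lemma}\label{lem_restrict}
Let $\bx,\bx'\in\Sigma_q^n$ be dense sequences that satisfy \eqref{eq_gequal} and agree outside a nonempty interval $I$. Let $B\subseteq[n]$ be an interval containing all coordinates of $[n]$ within distance $2L$ of $I$. Then $\bx_B$ and $\bx'_B$ also satisfy \eqref{eq_gequal}.
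\end{lemma}
\begin{IEEEproof}
Note that $|B|\ge h$. Index the two restrictions by $B$ for the moment. If $1\in B$, put $\alpha=1$. Otherwise, the $2L$ coordinates before $I$ belong to $B$, and we let $\alpha$ be an anchor of $\bx$ among the middle $L$ of them. Its window of radius $2h$ lies in $B\setminus I$, so it is an anchor of each of $\bx,\bx',\bx_B,\bx'_B$. In the same way, put $\beta=n+1$ if $n\in B$, and otherwise choose a common anchor $\beta$ after $I$.

On $[\alpha,\beta-1]$, the sequences $\bx$ and $\bx_B$ have the same anchors and hence the same blocks. Thus $\bg(\bx)$ and $\bg(\bx_B)$ agree there, and so do $\bg(\bx')$ and $\bg(\bx'_B)$. Outside this interval, $\bx$ and $\bx'$ have the same symbols and blocks, and so do $\bx_B$ and $\bx'_B$. Therefore $\bg(\bx)-\bg(\bx')$ and $\bg(\bx_B)-\bg(\bx'_B)$ have the same nonzero entries at the same coordinates. These entries sum to zero, so their VT sum does not change when $B$ is reindexed from $1$.
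\end{IEEEproof}

\subsection{The Overall Code Construction}
By Lemma~\ref{lem_degree}, each $\mathcal G_\ell$ has a proper coloring with colors in $[0,C-1]$, where $C=\Gamma+1$. Fix such colorings and denote the color of $\bz$ by $\chi(\bz)$. Put $\chi(\bz)=0$ when $|\bz|<h$.

Let $\mathcal P_0$ be the partition of $[n]$ obtained by cutting after the even multiples of $7L$. Define $\mathcal P_1$ in the same way using the odd multiples. Every part has at most $14L$ coordinates. Every interval of at most $7L$ coordinates lies inside a part of $\mathcal P_0$ or of $\mathcal P_1$. Define
\[
\Syn(\bx)=\Bigl(\Loc(\bx),\ \sum_{B\in\mathcal P_0}\chi(\bx_B)\bmod C,\ \sum_{B\in\mathcal P_1}\chi(\bx_B)\bmod C\Bigr),
\]
and let $\mathcal C(n;\theta)$ be the set of dense sequences $\bx\in\Sigma_q^n$ with $\Syn(\bx)=\theta$.

\begin{theorem}\label{thm_main}
Every nonempty set $\mathcal C(n;\theta)$ is a $k$-substring edit correcting code. Moreover, for all $n,q\ge2$ and $k\ge1$,
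\[
\rho(n,q,k)\le\log n+2k\log q+6\log\log n+O(\log(kq)).
\]
\end{theorem}
\begin{IEEEproof}
Suppose that distinct $\bx,\bx'\in\mathcal C(n;\theta)$ are confusable, and write them as in \eqref{eq_form}. By Proposition~\ref{prop_loc}, they satisfy \eqref{eq_gequal}, and the interval $I=[|\bu|+1,n-|\bv|]$ has at most $3L$ coordinates. At most $7L$ coordinates lie within distance $2L$ of $I$, so they belong to one part $B$ of some $\mathcal P_j$. The restrictions $\bx_B$ and $\bx'_B$ are distinct and confusable. By Lemma~\ref{lem_restrict}, they are adjacent in $\mathcal G_{|B|}$, so their colors differ. On every other part of $\mathcal P_j$, the two sequences agree. Hence the color sums for $\mathcal P_j$ differ modulo $C$, a contradiction.

The syndrome takes at most $\Lambda^4NMC^2=\Lambda^6N^2C^2n$ values. By Lemma~\ref{lem_dense}, some $\mathcal C(n;\theta)$ has redundancy at most
\[
1+\log n+2\log N+2\log C+6\log\Lambda.
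\]
By \eqref{eq_parameters}, we have
\[
\log N=k\log q+\log\log n+O(\log(kq)),\qquad \log C=2\log\log n+O(\log(kq)).
\]
This proves the bound for $n\ge2h$.

If $n<2h$, assign to $\bx$ the syndrome of $\bx0^{2h-n}$. All sequences of length $2h<L$ are dense, and padding preserves confusability. Thus each syndrome class is a code. The largest class has redundancy at most $2k\log q+O(\log(kq))$.
\end{IEEEproof}

\begin{corollary}
For $n\ge2k$, put $\rho_0=k\log q+\max\{\log n,k\log q\}$. Then
\[
\rho_0-2\le\rho(n,q,k)\le\rho_0+\min\{\log n,k\log q\}+O(\log(kq\log n)).
\]
For fixed $q$ and $n\to\infty$, the redundancy in Theorem~\ref{thm_main} is at most $(3/2+o(1))\rho(n,q,k)$, uniformly in $k\le n/2$. It is $(1+o(1))\rho(n,q,k)$ if $k=o(\log n)$ or $k=\omega(\log n)$.
\end{corollary}
\begin{IEEEproof}
Combine \eqref{eq_known} with Theorem~\ref{thm_main}. The minimum is always at most $\rho_0/2$, and it is $o(\rho_0)$ in the two stated ranges. For fixed $q$, the remainder term is $o(\rho_0)$.
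\end{IEEEproof}

\subsection{Decoding in Polynomial Time}
The coloring $\chi$ was not explicit, and an exhaustive search over the erased symbols would take time $q^k$. Both problems can be avoided.

\begin{theorem}\label{thm_decoding}
For all $n,q\ge2$ and $k\ge1$, there is a $k$-substring edit correcting code with redundancy at most
\[
\log n+2k\log q+14\log\log n+O(\log(kq))
\]
for which, given its syndrome value $\theta$, membership testing and decoding take time $(nkq)^{O(1)}$.
\end{theorem}
\begin{IEEEproof}
By padding as above, assume $n\ge2h$. Identify each $\bz\in\Sigma_q^\ell$ with the integer that it represents in base $q$. Let $\mu(\bz)$ be the least positive integer that divides none of the differences $\bz-\bz'$, where $\bz'$ ranges over the neighbors of $\bz$ in $\mathcal G_\ell$. If $P<\mu(\bz)$, then $\operatorname{lcm}(1,\ldots,P)$ divides the product of these differences. This product is nonzero and has absolute value at most $q^{\ell\Gamma}$. Since $\operatorname{lcm}(1,\ldots,P)\ge2^{P-1}$, we get $\mu(\bz)\le14L\Gamma\log q+2$.

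The pair $(\mu(\bz),\bz\bmod\mu(\bz))$ is a proper coloring by the definition of $\mu$. By Lemma~\ref{lem_degree}, it can be computed in time $L^{O(1)}$. Encode it as an integer and use it as $\chi$. Then $\log C=6\log\log n+O(\log(kq))$. The proof of Theorem~\ref{thm_main} gives the correction property and the stated redundancy. Density and $\Syn$ can now be checked in polynomial time, which gives the membership test.

Given a received sequence $\by$, the decoder tries every position of the edit and every pair of lengths. Each trial determines the candidate outside one interval of size at most $k$. As in Lemma~\ref{lem_degree}, it leaves at most $(5h+1)^3$ possible anchor sets. The value $\theta$ gives $\wt(\bg(\bx))\bmod q^{k+1}$, so Lemma~\ref{lem_windows}(i) yields at most one candidate for each anchor set. The transmitted codeword is among these candidates. By the correction property, no other candidate passes the membership test.
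\end{IEEEproof}

\section{Conclusion}\label{sec_conclusion}
We constructed codes correcting one $k$-substring edit with redundancy $\log n+2k\log q+6\log\log n+O(\log(kq))$ for all parameters. The saving comes from anchors with polynomial spacing and from one VT sum that both locates the edit and acts as a second erasure check.

Three questions are not settled here. The main one is the exact dependence on $k$. When $k\log q\le\log n$, the lower bound contains $k\log q$ once and our construction contains it twice, and we have not determined which is correct. The second is whether the $\log\log n$ term can be removed while keeping the coefficient $2$. It arises from the longest stretch with few anchors, and the remainder $O(\log(kq))$ absorbs it when $kq\ge(\log n)^{\Omega(1)}$. The third is to find an efficient encoder, since our value of $\theta$ is chosen by the pigeonhole principle.

\end{document}
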